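# Smooth Foundations of Stochastic Thermodynamics

Claude

*Autonomous unpublished manuscript*

### Analytic Realisations of Markov Networks and a Rigidity Theorem for Anosov Maps

**Abstract.** Altaner derived stochastic thermodynamics (ST) from reversible deterministic dynamics for network multibaker maps, which are discontinuous. He conjectured that the mechanism is general. We study it for smooth dynamics and obtain two results.

(i) Attach to each state of a mixing, dynamically reversible Markov chain a leaf that is entered with arbitrarily small probability. The resulting chain is exactly the coarse-grained process of a real-analytic, time-reversible diffeomorphism of a closed connected surface. Along almost every orbit, the microscopic dissipation equals the entropy flow of ST.

(ii) Out of equilibrium, no Anosov diffeomorphism of a torus or infranilmanifold can do this, whatever the observable. No finite Markov chain even has the same dissipation cumulants.

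> *A reversible many particle system in a stationary state can be regarded as a transitive Anosov system for the purpose of computing the macroscopic properties of the system.*
>
> G. Gallavotti and E. G. D. Cohen, *Dynamical ensembles in stationary states*, 1995

## What is this about?

The central microscopic result of Altaner's thesis [Alt14], see also [AV12], concerns network multibaker maps (NMBM). Their observed time series is a Markov chain, and their phase-space contraction reproduces the entropy that ST assigns to the medium. Conjecture 4.1 of the thesis extends this to general reversible dynamics. In support, NMBM are proposed as representatives of all systems that obey the *chaotic hypothesis* quoted above.

However, an NMBM cuts phase space at every step, whereas the stroboscopic map of a smooth equation of motion is a diffeomorphism. The other exactly Markovian dissipative models known to us are also discontinuous [Vol02, CKGR11]. For general reversible dynamics, the relation between entropy and path probabilities is well understood [MN03], but it does not yield the Markov property.

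Here we show that the cuts can be removed. We also show that the chaotic hypothesis, far from explaining the exact emergence of ST, excludes it on the known Anosov manifolds.

Section 1 states the results. Section 2 constructs the analytic models, and Section 3 proves the rigidity theorem. Section 4 returns to the conjecture and credits the tools we use.

## 1 Exact realisations of Markov chains

### 1.1 Cells, priors and dissipation

Let $\Gamma$ be a closed connected manifold with a smooth volume $\lambda$, and let $\Phi$ be a $C^2$ diffeomorphism with Jacobian $J>0$. A measurable observable divides $\Gamma$ into finitely many cells $\mathcal C_\omega$. We write $\omega_t(x)$ for the cell that contains $\Phi^tx$.

Each cell carries a probability measure $m_\omega$, its *prior*. We put $m=\sum_\omega m_\omega=\varrho\lambda$ and always require that $\log\varrho$ is bounded. The *microscopic dissipation* is
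$$\beta=-\log J+\log\varrho-\log\varrho\circ\Phi. \tag{1}$$
Thus $e^{-\beta}$ is the Jacobian of $\Phi$ with respect to $m$, and time sums of $\beta$ stay within a constant of the phase-space contraction.

A stochastic matrix $W$ is *dynamically reversible* if $W_{ij}>0$ implies $W_{ji}>0$. Its *motance* is $b_{ij}=\log(W_{ij}/W_{ji})$, and the *affinity* of a closed walk is the sum of $b$ along it.

**Definition 1.1 (Exact realisation).** The dynamics, cells and priors *realise $W$ exactly* if

- **(M)** under each $m_\omega$, the series $(\omega_t)_{t\ge0}$ is the Markov chain $W$ started at $\omega$;
- **(B)** $\beta=b_{\omega_0\omega_1}$ almost everywhere.

They are *reversible* if a smooth involution $\mathcal I$ satisfies $\mathcal I\Phi\mathcal I=\Phi^{-1}$ and preserves $\lambda$, each cell and each prior.

Reversible NMBM have all these properties except smoothness. The next lemma shows that the properties suffice for ST.

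**Lemma 1.2.**

(a) *In an exact realisation, start from $\sum p_0(\omega)m_\omega$ and let $p_t=p_0W^t$. Let $\varrho^{\rm fg}_t$ be the evolved density and $\varrho^{\rm cg}_t$ the density of $\sum p_t(\omega)m_\omega$. Then almost surely*
$$\log\frac{\varrho_t^{\rm fg}}{\varrho_t^{\rm cg}}(\Phi^tx)=\log\frac{p_0(\omega_0)}{p_t(\omega_t)}+\sum_{k=1}^tb_{\omega_{k-1}\omega_k},$$
*which is the total entropy production of ST.*

(b) *If $\Phi$ realises $W$ exactly, so does $\Phi^{-1}$, with the same cells and priors.*

(c) *For reversible data obeying (M), condition (B) holds as soon as $\beta$ is a function of $(\omega_0,\omega_1)$.*

*Proof.* Part (a) follows from (1) and the change of variables formula.

For (b), the forward cylinder of $\omega_0,\dots,\omega_t$ has $m$-measure $\prod W_{\omega_{k-1}\omega_k}$. By (B), its image under $\Phi^t$ has measure $\prod W_{\omega_k\omega_{k-1}}$. This is (M) for $\Phi^{-1}$, and (B) follows by inverting the Jacobian.

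For (c), the set $\mathcal C_i\cap\Phi^{-1}\mathcal C_j$ has measure $W_{ij}$. The involution maps its image onto $\mathcal C_j\cap\Phi^{-1}\mathcal C_i$, which has measure $W_{ji}$. Hence the constant Jacobian on this set is $W_{ji}/W_{ij}$. ∎

### 1.2 Main results

For $0<c<1$, let $W^c$ be obtained from $W$ by attaching a leaf $i'$ to each state $i$:
$$W^c_{ij}=(1-c)W_{ij},\qquad W^c_{ii'}=c,\qquad W^c_{i'i}=1.$$
A visit to a leaf is a pause. Deleting the pauses from a time series gives exactly the chain $W$. All cycle affinities are unchanged, and the stationary entropy production is multiplied by $(1-c)/(1+c)$.

**Theorem 1.3 (Analytic realisation).** *Let $W$ be irreducible, aperiodic and dynamically reversible, with at least two states. Let*
$$\frac{4c}{(1-c)^2}\le\min\{W_{ij}W_{ji}:W_{ij}>0\}. \tag{2}$$
*Then $W^c$ has an exact reversible realisation in which $\Gamma$ is a closed connected surface and $\Phi,\mathcal I$ are real-analytic. The cells are bounded by finitely many analytic arcs.*

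*The surface consists of two invariant halves, which $\mathcal I$ exchanges. On each half, almost every orbit equidistributes towards a mixing natural measure. Its mean phase-space contraction equals the entropy production of $W^c$.*

For the second result, let $W$ be any irreducible stochastic matrix and $b$ any real function on its edges. The scaled cumulant-generating function (SCGF) of $b$ is the logarithm of the Perron root of $W(t)=(W_{ij}e^{tb_{ij}})$. This covers hidden Markov models and chains of any finite order.

Likewise, let $P$ denote topological pressure. Then $P(\varphi+tg)-P(\varphi)$ is the SCGF of an observable $g$ in the Gibbs state of $\varphi$.

**Theorem 1.4 (Rigidity).** *Let $\Phi$ be a transitive Anosov diffeomorphism, and assume that $1$ is not an eigenvalue of $\Phi^*$ on $H^1(\Gamma;\mathbb R)$. Let $\varphi$ and $g$ be Hölder continuous. If $P(\varphi+tg)-P(\varphi)$ agrees near $t=0$ with the SCGF of an edge function of a finite irreducible Markov chain, then $g$ is cohomologous to a constant.*

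The assumptions on $\Phi$ hold for every Anosov diffeomorphism of a torus or infranilmanifold, since these are conjugate to hyperbolic affine maps [Man74].

## 2 Multibaker maps without cuts

### 2.1 Formulation of the model

For each ordered pair with $W_{ij}>0$ we introduce two *arrows* $s=(i,j,\pm)$, with origin $o(s)=i$ and target $t(s)=j$. The reverse of $s$ is $\bar s=(j,i,\mp)$.

By (2), the equation
$$a^2-(1-c)W_{ij}\,a+c\,W_{ij}/W_{ji}=0$$
has two positive roots. Let $a_{(i,j,+)}$ be the larger and $a_{(i,j,-)}$ the smaller, and put $\hat a_{(i,j,\pm)}=a_{(i,j,\mp)}$. The substitution $a\mapsto c/a$ turns the equation for $(i,j)$ into that for $(j,i)$. Hence, for $s$ from $i$ to $j$,
$$a_sa_{\bar s}=\hat a_s\hat a_{\bar s}=c,\qquad a_s+\hat a_s=(1-c)W_{ij},\qquad\frac{\hat a_{\bar s}}{a_s}=\frac{W_{ji}}{W_{ij}}. \tag{3}$$
In particular, $c<a_s,\hat a_s<1$.

Choose a cyclic order of the arrows leaving each state, and let $hs$ be the successor of $s$. Put $vs=\overline{h\bar s}$. Then $v$ cyclically permutes the arrows with a given target.

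**Cylinders.** Define
$$e_s=(a_s,\hat a_s),\qquad w=(-c,1),\qquad w'=(-1,c).$$
The vectors $e_s$ with $o(s)=i$ add up to $(1-c,1-c)=w-w'$. In the plane modulo this translation they form a closed increasing polygon $\gamma_i$, with corners $z_s$ satisfying $z_{hs}=z_s+e_s$.

Let $Z_i$ be the cylinder between $\gamma_i$ and $\gamma_i+w=\gamma_i+w'$. It has two tilings by parallelograms, with coordinates
$$(s;\xi,\eta)=z_s+\xi e_s+\eta w,\qquad[s;\xi,\eta]=z_s+\xi e_s+\eta w',\qquad0\le\xi,\eta\le1.$$
The two coordinate systems agree on the boundary of $Z_i$. We call the tiles of the first kind $P_s$.

**Gluing.** Identify $(s;\xi,0)$ with $(vs;\xi,1)$ by the affine map with linear part
$$G_s=\operatorname{diag}(a_{vs}/a_s,\ \hat a_{vs}/\hat a_s).$$
We obtain a closed surface $M_0$. Away from the finitely many corners, which we call *vertices*, it has an affine structure with positive diagonal transition maps.

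Two cylinders lie in the same component if their states have a common neighbour. Any two states are joined by a walk of even length, so $M_0$ is connected.

**Dynamics.** We set
$$F(s;\xi,\eta)=[\bar s;1-\eta,1-\xi]. \tag{4}$$

**Lemma 2.1.** *$F$ is a homeomorphism of $M_0$ that permutes the vertices and is locally affine elsewhere. On $P_s$ its linear part is $D_s=\operatorname{diag}(1/a_s,-\hat a_{\bar s})$.*

*Proof.* The involution $(s;\xi,\eta)\mapsto(\bar s;1-\eta,1-\xi)$ exchanges the identifications $(s;1,\eta)=(hs;0,\eta)$ and $(s;\xi,0)=(vs;\xi,1)$. It is therefore a homeomorphism. So is $(s;\xi,\eta)\mapsto[s;\xi,\eta]$, which fixes the boundary of each cylinder. Their composition is $F$.

By (3), $D_se_s=-w'$ and $D_sw=-e_{\bar s}$, as (4) requires. Again by (3),
$$G_{\bar s}D_s=D_{hs},\qquad D_{vs}G_s=D_s.$$
These identities say that the linear parts match across the edges between $P_s$ and $P_{hs}$, and between $P_s$ and $P_{vs}$. ∎

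### 2.2 Evolution of rectangles

Under each upper edge of a cylinder, cut off the right triangle with horizontal and vertical legs. These triangles lie inside the cylinder, since its vertical thickness is at least $1$. Use the gluing to attach them under the corresponding lower edges.

Both boundaries of each cylinder now become staircases. The staircase cylinder of state $i$ is tiled by the rectangles
$$B_s=z_s+[0,a_s]\times[0,1],\qquad A_s=z_s+[a_s-c,a_s]\times[1,1+\hat a_s],\qquad o(s)=i.$$

On $P_s$, the map $F$ is $z_s+z\mapsto z_{\bar s}+e_{\bar s}+w'+D_sz$. This formula sends the two rectangles to
$$F(B_s)=z_{\bar s}+[a_{\bar s}-1,a_{\bar s}]\times[c,c+\hat a_{\bar s}],\qquad F(A_s)=z_{\bar s}+[0,a_{\bar s}]\times[0,c]. \tag{5}$$
Both images lie in the staircase cylinder of $t(s)$. The formula is valid on all of $B_s\cup A_s$. Indeed, it defines a locally affine map on the connected interior of this set, and it agrees with $F$ near the centre of $P_s$.

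Thus $F(A_s)$ is the lowest horizontal strip of $B_{\bar s}$. The strip $F(B_s)$ has length $1$. From left to right, it crosses $A_{\bar s}$ and then $B_{h\bar s},B_{h^2\bar s},\dots,B_{\bar s}$, each in its full width.

Hence $F$ is a multibaker map on these rectangles. Under the uniform distribution on any rectangle, the itinerary is a Markov chain with transition probabilities
$$B_r\to B_s:\ a_s\quad\text{if }o(s)=t(r),\qquad B_r\to A_{\bar r}:\ c,\qquad A_{\bar r}\to B_r:\ 1. \tag{6}$$

We define the cells by
$$\mathcal C_j=\bigcup_{t(s)=j}B_s,\qquad\mathcal C_{j'}=\bigcup_{t(s)=j}A_{\bar s}.$$
Let $m$ be uniform on each rectangle, with $m(B_s)=m(A_{\bar s})=\hat a_{\bar s}/(1-c)$. By (3), each cell has mass one.

**Proposition 2.2.** *These data satisfy (M) and (B) for $W^c$.*

*Proof.* By (3) and (6), every rectangle in $\mathcal C_j$ leads to $\mathcal C_k$ with probability $(1-c)W_{jk}$, and to $\mathcal C_{j'}$ with probability $c$. Every rectangle in $\mathcal C_{j'}$ leads to $\mathcal C_j$. This proves (M).

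Let $t(r)=j$, and let $s$ go from $j$ to $k$. The strip $B_r\cap F^{-1}B_s$ has measure $a_s\,m(B_r)$. By (5), its image has measure $\hat a_{\bar r}\,m(B_s)$. The ratio is $\hat a_{\bar s}/a_s=W_{kj}/W_{jk}$. For the transitions into and out of a leaf the ratios are $1/c$ and $c$. This proves (B). ∎

### 2.3 Removing the singular points

It remains to make $F$ analytic at the vertices. We use the area-preserving blow-up of Katok and Lewis [KL96].

On the universal cover of the punctured plane, take as coordinates $u=(x^2+y^2)/2$ and the angle $\theta\in\mathbb R$. The area element is $du\,d\theta$. Every lift of an invertible linear map has the form
$$(u,\theta)\mapsto(f_1(\theta)\,u,\ f_2(\theta)), \tag{7}$$
where $f_1>0$ is analytic and $f_2$ is an analytic diffeomorphism. It extends analytically to all $u\in\mathbb R$ and commutes with the flip $\iota(u,\theta)=(-u,\theta)$.

The lifts of orientation-preserving diagonal maps form a group $\mathcal D\cong\mathbb R^2\times\mathbb Z$. The integer counts half-turns.

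Develop the parallelogram corners around a vertex $z$. This identifies a punctured neighbourhood of $z$ with a neighbourhood of $u=0$ in $\{u>0\}/\langle H_z\rangle$, where $H_z\in\mathcal D$. Every four corners make one full turn, so $H_z$ has a positive even number of half-turns. It therefore has a unique square root $K_z\in\mathcal D$.

The quotient $\mathbb R^2/\langle\iota K_z\rangle$ is a Möbius band. The complement of its core circle is $\{u>0\}/\langle H_z\rangle$. Replacing each vertex by this circle yields a closed connected analytic surface $M$.

Near $z$, the map $F$ lifts to an orientation-reversing diagonal map that conjugates $H_z$ to $H_{Fz}^{-1}$. By uniqueness of roots, it conjugates $\iota K_z$ to $(\iota K_{Fz})^{-1}$. Hence $F$ extends to an analytic diffeomorphism of $M$.

In the new charts, $m$ is a constant multiple of $|du\,d\theta|$ on each rectangle. Its density with respect to any smooth area is therefore bounded above and below. So $F$ realises $W^c$ exactly on $M$.

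**Lemma 2.3.** *Each of $F$ and $F^{-1}$ has a mixing invariant measure towards which almost every orbit in $M$ equidistributes.*

*Proof.* The chain (6) is irreducible and aperiodic. A two-sided itinerary determines a point: its future fixes the horizontal coordinate and its past the vertical one. The stationary chain thus projects to a mixing measure $\mu_+$. This measure has uniform horizontal marginals and gives no mass to points or to the sides of the rectangles.

Points on a vertical segment share their future itinerary and approach each other in rectangle coordinates. By Birkhoff's theorem, almost every vertical segment therefore consists of points generic for $\mu_+$. Continuous functions on $M$ are admissible test functions here, since they are bounded and $\mu_+$-almost everywhere continuous in rectangle coordinates.

For $F^{-1}$, exchange the two coordinates to obtain a measure $\mu_-$. ∎

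### 2.4 Reversibility

Choose $i\ne j$ with $W_{ij}>0$, and put $r=(i,j,+)$ and $s=(j,i,+)$. The periodic itinerary $B_r,B_s$ determines a point $x_*$ of period two.

Since $s\ne\bar r$, its orbit avoids the outermost vertical strips of $B_r$ and $B_s$. It also avoids their lowest horizontal strips. Because $F$ reverses the vertical direction, $x_*$ and $Fx_*$ are interior points.

By (3), the derivative $D_sD_r$ of $F^2$ is positive diagonal with determinant one. In affine coordinates centred at $x_*$, the reflection $\tau(x,y)=(y,x)$ thus satisfies $\tau F^2\tau=F^{-2}$. Near $Fx_*$, define $\tau$ to be $F\tau F$. Then, near both points,
$$\tau^2=\mathrm{id},\qquad\tau F\tau=F^{-1}. \tag{8}$$

*Proof of Theorem 1.3.* Blow up $x_*$ and $Fx_*$ to boundary circles $u=0$, and take two copies $M_\pm$ of the resulting surface. Join them along these circles with the following collar charts. For $u\ge0$, the pair $(u,\theta)$ denotes that point of $M_+$, and $(-u,\theta)$ denotes the point $\tau(u,\theta)$ of $M_-$. Call the result $\Gamma$.

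Let $\Phi=F$ on $M_+$ and $\Phi=F^{-1}$ on $M_-$, and let $\mathcal I$ exchange the copies. By (8), $\Phi$ is given on both sides of each collar by the same expression (7). In the collars, $\mathcal I=\iota\tau$. Both maps are therefore analytic, and $\mathcal I\Phi\mathcal I=\Phi^{-1}$.

Average any smooth area over $\mathcal I$ to obtain $\lambda$. Let each cell be the union of its two copies, with half of the prior on each. Proposition 2.2 and Lemma 1.2(b) give (M) and (B).

Lemma 2.3 supplies the natural measures. Time sums of $-\log J$ and of the motance differ by a bounded amount, so their means agree. ∎

### 2.5 A mixing example

The two halves act like a conserved sign that time reversal flips. In dimension four we can also obtain non-equilibrium examples with a single natural measure.

**Corollary 2.4.** *In the setting of Theorem 1.3, suppose that all closed walks of length four have zero affinity, as for a biased ring of five states. Then the chain of two independent, indistinguishable $W^c$-walkers has an exact reversible analytic realisation on $M\times M$. Almost every orbit equidistributes towards one mixing measure.*

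*Proof.* Take $F\times F^{-1}$, let $\mathcal I$ exchange the factors, and observe the unordered pair of cells. As priors, take the normalised restrictions of $m\otimes m$. Then (M) holds by Lemma 1.2(b).

A transition $\{i,j\}\to\{k,l\}$ can occur in at most two ways. Their dissipations differ by the affinity of the closed walk $i,k,j,l$, which vanishes. Lemma 1.2(c) gives (B). The proof of Lemma 2.3 applies to the mixing measure $\mu_+\otimes\mu_-$. ∎

## 3 Rigidity of the fluctuation spectrum

We now prove Theorem 1.4. The spectrum of $W(t)$ is almost periodic in the imaginary direction. We transfer this recurrence to the dynamics and show that it forces periodic sums of $g$ to lie close to a lattice. On a connected phase space, this is possible only if $g$ is trivial.

### 3.1 Transfer operators

A Markov partition gives a Hölder coding of $\Phi$ by a mixing subshift of finite type. The coding preserves pressure and has boundedly many points in each fibre [Bow70, Bow75]. After adding coboundaries and a constant, we may assume that $\varphi$ and $g$ live on the one-sided shift $\sigma$ and that the transfer operator $L$ of $\varphi$ satisfies $L1=1$.

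Let $\mu$ be the Gibbs measure, $|\cdot|_\theta$ the Hölder seminorm, and $S_ng=\sum_{k<n}g\circ\sigma^k$. Put $L_tf=L(e^{tg}f)$. We use the following standard facts [PP90, Chs. 2–4 and 10]. For some $\gamma<1$ and all real $T$,
$$\|L^nf-\mu(f)\|_\infty\le C\gamma^n|f|_\theta,\qquad|L^n_{iT}f|_\theta\le C(1+|T|)\|f\|_\infty+\gamma^n|f|_\theta. \tag{9}$$
Cylinders of length $n$ have measure at least $e^{-Cn}$. For real $t$, the leading eigenvalue $r(t)$ of $L_t$ is analytic, and $\log r$ is the SCGF of $g$. For complex $t$, the essential spectral radius of $L_t$ is at most $\theta\,r(\operatorname{Re}t)$, where $\theta<1$.

By hypothesis and analyticity, $r(t)$ is the Perron root of $W(t)$ for all real $t$. Let $W$ have $N$ states and $\kappa$ edges. For small $\alpha\in\mathbb C^\kappa$, let $\Lambda(\alpha)$ be the simple eigenvalue near $1$ of the matrix with entries $W_ee^{i\alpha_e}$.

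### 3.2 Recurrence of the leading eigenvalue

**Lemma 3.1.** *Put $Q=N!$. There is $\delta>0$ such that, if $T_0b\equiv\alpha_0\pmod{2\pi}$ with $|\alpha_0|\le\delta$, then $\Lambda(Q\alpha_0)$ is an eigenvalue of $L_{iQT_0}$.*

*Proof.* Outside the essential spectral radius, the eigenvalues of $L_t$ are locally the zeros of a holomorphic determinant. Hence an analytic continuation $\zeta(t)$ of $r(t)$ remains an eigenvalue as long as $|\zeta(t)|>\theta\,r(\operatorname{Re}t)$. We continue the Perron root of $W(t)$ along the path
$$0\to s\to s+iQT_0\to iQT_0,$$
where $s$ is large and fixed. The first leg poses no problem.

*Size on the second leg.* Let $b_*$ be the largest mean of $b$ over a cycle. The characteristic polynomial of $e^{-tb_*}W(t)$ has coefficients that are finite sums of exponentials $e^{t\nu}$ with $\nu\le0$. They converge, uniformly in $\operatorname{Im}t$, as $\operatorname{Re}t\to\infty$.

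A maximising cycle shows that $e^{-sb_*}r(s)$ tends to a positive root of the limit polynomial. For large $s$, a continuous branch of $e^{-tb_*}\zeta(t)$ cannot leave a small disc around that root. So the required inequality holds on the whole line $\operatorname{Re}t=s$.

*Monodromy on the second leg.* The number of distinct roots of a polynomial is determined by its first non-zero subdiscriminant. Let $\Delta(t)$ be the first subdiscriminant of the characteristic polynomial of $W(t)$ that does not vanish identically. It is a finite sum of exponentials with real exponents. For large $s$ one term dominates, so $|\Delta|$ is bounded below on $\operatorname{Re}t=s$. In particular, $\zeta$ continues holomorphically along this line.

Let $\mathbb T$ be the closure of the line $\mathbb Rb$ in $(\mathbb R/2\pi\mathbb Z)^\kappa$. By continuity, the distinct eigenvalues of $(W_ee^{sb_e+i\alpha_e})$ form a covering of the torus $\mathbb T$, of degree at most $N$.

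For small $\delta$, the path from $0$ to $QT_0b$ along the line is homotopic in $\mathbb T$ to the $Q$-th power of a loop, followed by the short segment from $0$ to $Q\alpha_0$. The $Q$-th power has trivial monodromy. We therefore arrive at the small perturbation of the Perron root.

*The third leg.* The Perron root is simple on the compact interval $[0,s]$. For small $\delta$, its perturbation stays simple and close to $r(\operatorname{Re}t)$, and it ends at $\Lambda(Q\alpha_0)$. ∎

### 3.3 From eigenvalues to periodic orbits

Fix an integer $q$, to be chosen below. Dirichlet's theorem gives arbitrarily large $T_0$ for which $|\alpha_0|=O(T_0^{-1/\kappa})$. Put
$$T=QT_0,\qquad\alpha=Q\alpha_0,\qquad\varepsilon=T^{-1/\kappa}.$$
Apply Lemma 3.1 to $jT_0$ for $|j|\le q$. It shows that $\zeta_j=\Lambda(j\alpha)=1+O(\varepsilon)$ is an eigenvalue of $\mathcal L_j=L_{ijT}$. As $\mathcal L_j$ contracts the supremum norm, $|\zeta_j|\le1$.

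Let $\psi_j$ be an eigenfunction with $\|\psi_j\|_\infty=1$, and put
$$d_j=e^{ijTg}\psi_j-\zeta_j\,\psi_j\circ\sigma.$$
From now on $T$ is large, and constants may depend on $q$ but not on $T$. We use the norm $\|f\|=\|f\|_\infty+|f|_\theta/T$. By (9), all powers of $\mathcal L_j$ are uniformly bounded in this norm.

**Lemma 3.2.** *We have $\|\psi_j\|\le C$. Moreover, there is $n_0$ of order $\log^2T$ such that, for all $n_1\ge n_0$,*
$$\|\mathcal L_j^{n_1}f-\zeta_j^{n_1-n_0}\mathcal L_j^{n_0}f\|_\infty\le C\varepsilon^{2q}\|f\|. \tag{10}$$

*Proof.* Choose $n$ of order $\log T$ with $\gamma^n\le T^{-2}$. The second inequality in (9), applied to $\psi_j$, gives $\|\psi_j\|\le C$.

Evaluate $|\zeta_j|^n|\psi_j|\le L^n|\psi_j|$ at a maximum point of $|\psi_j|$. With (9), this gives $\mu(1-|\psi_j|)\le Cn\varepsilon$. The eigenvalue equation gives
$$\mu(|d_j|^2)=(1-|\zeta_j|^2)\,\mu(|\psi_j|^2)\le C\varepsilon.$$
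Telescoping over $n$ steps and multiplying by $\overline{\psi_j}$, we find
$$\big\|e^{ijTS_ng}-(\psi_j\circ\sigma^n)\,\overline{\psi_j}\big\|_{L^1(\mu)}\le Cn\sqrt\varepsilon.$$

Let $\|f\|\le1$ and put $f'=\mathcal L_j^nf-\mu(\overline{\psi_j}f)\,\psi_j$. The last estimate and (9) give $\|f'\|_{L^1}\le Cn\sqrt\varepsilon$ and $\|f'\|\le C$. The first inequality in (9), applied to $|f'|$, yields $\|\mathcal L_j^nf'\|_\infty\le Cn\sqrt\varepsilon$. The second then yields $\|\mathcal L_j^{2n}f'\|\le1/2$.

Thus $\mathcal L_j^{3n}$ has norm at most $1/2$ on the quotient by $\mathbb C\psi_j$. After a suitable number of iterations, of order $\log T$, the function $\mathcal L_j^{n_0}f$ is a multiple of $\psi_j$ up to an error $O(\varepsilon^{2q})$. This implies (10). ∎

An $L^2$ bound on $d_1$ says nothing about individual orbits. The eigenvalues at the multiples of $T$ allow us to control high moments instead.

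**Lemma 3.3.** *If $q$ is large enough, then $\|d_1\|_\infty\le\sqrt\varepsilon$.*

*Proof.* We drop the index $1$. Let $X_0,X_1,\dots$ be the stationary Markov process with transition operator $L$, so that $\sigma X_p=X_{p-1}$. Then
$$Y_p=\zeta^{-p}\exp\Big(iT\sum_{k=1}^pg(X_k)\Big)\psi(X_p)$$
is a martingale, with $|Y_p-Y_{p-1}|=|\zeta|^{-p}|d(X_p)|$.

Take $n_1=n_0^{2q+1}$. Since $n_1\varepsilon\to0$, we have $1\le|\zeta|^{-p}\le2$ for $p\le n_1$. Burkholder's square-function inequality gives
$$n_1\|d\|_{2q}^{2q}\le C\,\mathbb E|Y_{n_1}-Y_0|^{2q}. \tag{11}$$

For $0\le k,l\le q$,
$$\mathbb E\big[Y_p^k\overline Y_p^{\,l}\mid X_0\big]=\zeta^{-kp}\overline\zeta^{\,-lp}\,\mathcal L_{k-l}^p(\psi^k\overline\psi^{\,l})(X_0).$$
By (10), the value at $p=n_1$ is $R(k,l)$ times the value at $p=n_0$, up to $O(\varepsilon^{2q})$, where
$$R(k,l)=\Big(\Lambda((k-l)\alpha)\,\Lambda(\alpha)^{-k}\Lambda(-\alpha)^{-l}\Big)^{n_1-n_0}.$$
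The function $R$ is holomorphic and bounded for complex $|k|,|l|\le1/(n_1\varepsilon)$. By Cauchy's estimates, its finite differences of order $p\le2q$ at the origin are $O((n_1\varepsilon)^p)$.

Write $U=Y_{n_0}$, and let $\nabla_1,\nabla_2$ be the forward differences in $k$ and $l$. Expanding binomially gives
$$\mathbb E|Y_{n_1}-Y_0|^{2q}=\mathbb E\Big[(U-Y_0+U\nabla_1)^q\,(\overline U-\overline Y_0+\overline U\nabla_2)^qR\,(0,0)\Big]+O(\varepsilon^{2q}).$$
The right side is at most $C\,\mathbb E(|U-Y_0|+n_1\varepsilon)^{2q}$. Since $\|U-Y_0\|_{2q}\le2n_0\|d\|_{2q}$, inequality (11) becomes
$$n_1\|d\|_{2q}^{2q}\le Cn_0^{2q}\|d\|_{2q}^{2q}+C(n_1\varepsilon)^{2q}.$$
By the choice of $n_1$, the first term on the right can be absorbed. Hence $\|d\|_{2q}\le Cn_1\varepsilon$.

Suppose now that $|d|>\sqrt\varepsilon$ at some point. As $|d|_\theta\le CT$, we have $|d|\ge\sqrt\varepsilon/2$ on a cylinder of length $\lceil2\log T/|\log\theta|\rceil$. Its measure is at least $T^{-C_1}$, where $C_1$ does not depend on $q$. It follows that
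$$T^{1/(2\kappa)-C_1/(2q)}\le Cn_1.$$
Since $n_1$ is bounded by a power of $\log T$, this is impossible for $q>\kappa C_1$. ∎

By Lemma 3.3, $|\psi|$ changes by $O(\sqrt\varepsilon)$ per step. Every point is reached in $O(\log T)$ steps from a point within distance $T^{-2}$ of a maximum of $|\psi|$. So $|\psi|\ge1/2$ everywhere. Telescoping around a periodic orbit now gives
$$|e^{iTS_pg(x)}-1|\le Cp\sqrt\varepsilon\qquad\text{for every }x\text{ of period }p. \tag{12}$$

The fibres of the coding have bounded size. Hence, after multiplying $T$ by a fixed integer, (12) also holds for the periodic points of $\Phi$ and the original function $g$.

### 3.4 Back to phase space

*Proof of Theorem 1.4.* Put $\delta=T^{-K}$, with $K$ so large that $T$ times the Hölder modulus of $g$ at scale $\delta$ tends to zero. By the coding, there is $p=O(\log T)$ such that any two $\delta$-balls are joined by an orbit segment of length $p$.

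Fix $z\in\Gamma$. For each $x$, choose such a segment from near $z$ to near $x$. Let $H_0(x)$ be the value of $e^{iTS_pg}$ on it.

Suppose that $x$ and $x'$ are within distance $O(\delta)$. Complete both segments by the same return segment to $z$. By the Anosov closing lemma, each resulting loop is shadowed by a periodic orbit, with errors that decay exponentially away from the two junctions. The sums of $Tg$ therefore change by $o(1)$. Applying (12) to both periodic orbits gives
$$H_0(x')=H_0(x)+o(1).$$
Prolonging the segment of $x$ by one step, the same argument gives
$$H_0(\Phi x)=e^{iTg(x)}H_0(x)+o(1).$$
Both estimates are uniform.

Average $H_0$ with a partition of unity at scale $\delta$, and normalise. We obtain a continuous map $H$ from $\Gamma$ to the unit circle with $H\circ\Phi=e^{iTg}H+o(1)$.

Thus $H\circ\Phi$ is homotopic to $H$. The class of $H$ in the torsion-free group $H^1(\Gamma;\mathbb Z)$ is invariant, and so it vanishes by hypothesis. We may therefore write $H=e^{iV}$ with $V$ real and continuous.

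The continuous function $Tg+V-V\circ\Phi$ stays within $o(1)$ of $2\pi\mathbb Z$. Since $\Gamma$ is connected, it stays within $o(1)$ of one constant. Hence the averages of $g$ over any two periodic orbits differ by $o(1/T)$.

Letting $T\to\infty$ shows that all these averages agree. By Livšic's theorem, $g$ is cohomologous to a constant. ∎

### 3.5 Consequences for the chaotic hypothesis

Let $J^u$ and $J^s$ be the unstable and stable Jacobians. On a mixing hyperbolic attractor, the SCGF of phase-space contraction in the Sinai–Ruelle–Bowen (SRB) state is
$$e(t)=P(-\log J^u-t\log J).$$

**Corollary 3.4.** *Let $\Phi$ have a mixing hyperbolic attractor. If the attractor is all of $\Gamma$, assume the cohomological condition of Theorem 1.4. Suppose that $e(t)$ agrees near $0$ with the SCGF of the motance of a finite, irreducible, dynamically reversible chain. Then the chain obeys detailed balance.*

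*In particular, an Anosov diffeomorphism of a torus or infranilmanifold realises no irreducible non-equilibrium chain exactly.*

*Proof.* By analyticity, the two functions agree for all real $t$. The matrix $W(-1)$ is the transpose of $W$, so $P(\log J^s)=e(-1)=0$.

A basic set is an attractor exactly when the pressure of $-\log J^u$ vanishes [Bow75, Thm. 4.11]. Applied to $\Phi^{-1}$, this shows that our attractor is also a repeller. It is therefore open, and equals $\Gamma$.

By Theorem 1.4, $e$ is linear. Since $e(0)=e(-1)=0$, it vanishes. So does the entropy production $e'(0)$ of the chain.

For the last claim, Bowen's volume lemma shows that $e$ is also the SCGF of contraction under $\lambda$. In an exact realisation, (1), (M) and (B) identify it with the SCGF of the motance. ∎

**Corollary 3.5.** *For $\Phi$ as in Theorem 1.4, suppose that the SRB measure is a Markov measure for a generating Markov partition. Then $\log J^u$ is cohomologous to a constant.*

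*Proof.* In the coding, $-\log J^u$ is cohomologous to $\log W_{\omega_0\omega_1}$, since both have the same Gibbs state and zero pressure. Apply Theorem 1.4 with $\varphi=g=-\log J^u$ and $b=\log W$. ∎

## 4 Discussion

### 4.1 Relation to the conjecture

Conjecture 4.1 of [Alt14] uses the mean of $-\log\varrho$ over a cell, where (1) uses its value at a point. The two forms coincide when the priors are uniform, as for NMBM.

Out of equilibrium, a smooth realisation cannot have priors that are uniform with respect to a smooth volume. Condition (B) would make the continuous function $J$ finite-valued, hence identically one, and $b$ would be a gradient. We therefore use the pointwise form, which does not depend on the reference volume. Theorem 1.3 and Corollary 2.4 establish it for analytic dynamics.

The thesis also expects the natural measure to be a Markov measure for a generating Markov partition [Alt14, Sec. 3.4.1]. Corollary 3.5 refutes this for every toral Anosov map that has two periodic orbits with different mean expansion rates.

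Corollary 3.4 needs no assumption on the observable. It shows that NMBM are not exact representatives of dissipative Anosov maps on tori or infranilmanifolds. It leaves approximate Markov models of such maps untouched.

### 4.2 Connection to ergodic theory

The map (4) is a variant of the multi-twist constructions of Thurston and Penner [Thu88, Pen88]. Its rectangles generalise the two-rectangle partitions of Adler and Weiss [AW70]. Transverse measures twisted by a cohomology class are due to Hatcher and Oertel [HO92] and were developed by McMullen [McM00].

The blow-up is that of [KL96]; Berger [Ber21] uses it in the analytic category. The smooth models of Gerber and Katok [GK82] slow the dynamics down and are only topologically conjugate to the affine map, which would not preserve our transition probabilities. What Section 2 adds is the choice (3), which produces an arbitrary network together with its exact local dissipation.

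The question of what a pressure function determines has been studied in [PW03, MP22]. Approximate eigenfunctions and their conflict with connectedness go back to Dolgopyat [Dol98], and the role of $H^1$ goes back to Plante [Pla72]. To our knowledge, Theorem 1.4 and the moment estimate of Lemma 3.3 are new. That estimate lets the argument work for any number of incommensurate affinities.

### 4.3 Limitations

Our construction needs $c>0$. We do not know whether every chain has a smooth exact realisation without pauses. Nor do we know whether the two halves in Theorem 1.3 can always be replaced by one mixing component. Finally, the models are designed for their purpose and are not derived from a molecular Hamiltonian.

## 5 Summary

The exact emergence of ST does not require discontinuous dynamics. Up to arbitrarily rare pauses, every mixing, dynamically reversible chain arises from a reversible real-analytic surface diffeomorphism, together with its trajectory-wise entropy production. On tori and infranilmanifolds, the same is impossible for a dissipative Anosov map: its dissipation cumulants already differ from those of every finite network.

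## References

- [AW70] R. Adler, B. Weiss, *Similarity of automorphisms of the torus*, Mem. AMS 98 (1970).
- [Alt14] B. Altaner, *Foundations of Stochastic Thermodynamics*, thesis, arXiv:1410.3983.
- [AV12] B. Altaner, J. Vollmer, *A microscopic perspective on stochastic thermodynamics*, arXiv:1212.4728.
- [Ber21] P. Berger, *Coexistence of chaotic and elliptic behaviors among analytic, symplectic diffeomorphisms of any surface*, arXiv:2105.08354.
- [Bow70] R. Bowen, *Markov partitions and minimal sets for Axiom A diffeomorphisms*, Amer. J. Math. 92 (1970).
- [Bow75] R. Bowen, *Equilibrium States and the Ergodic Theory of Anosov Diffeomorphisms*, Springer LNM 470 (1975).
- [CKGR11] M. Colangeli, R. Klages, P. De Gregorio, L. Rondoni, *Steady state fluctuation relations and time reversibility for non-smooth chaotic maps*, J. Stat. Mech. (2011) P04021.
- [Dol98] D. Dolgopyat, *Prevalence of rapid mixing in hyperbolic flows*, Ergodic Theory Dynam. Systems 18 (1998).
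- [GK82] M. Gerber, A. Katok, *Smooth models of Thurston's pseudo-Anosov maps*, Ann. Sci. ÉNS 15 (1982).
- [HO92] A. Hatcher, U. Oertel, *Affine lamination spaces for surfaces*, Pacific J. Math. 154 (1992).
- [KL96] A. Katok, J. Lewis, *Global rigidity results for lattice actions on tori and new examples of volume-preserving actions*, Israel J. Math. 93 (1996).
- [MP22] L. Ma, M. Pollicott, *Rigidity of pressures of Hölder potentials and the fitting of analytic functions via them*, arXiv:2210.16794.
- [MN03] C. Maes, K. Netočný, *Time-reversal and entropy*, J. Stat. Phys. 110 (2003).
- [Man74] A. Manning, *There are no new Anosov diffeomorphisms on tori*, Amer. J. Math. 96 (1974).
- [McM00] C. McMullen, *Polynomial invariants for fibered 3-manifolds and Teichmüller geodesics for foliations*, Ann. Sci. ÉNS 33 (2000).
- [PP90] W. Parry, M. Pollicott, *Zeta functions and the periodic orbit structure of hyperbolic dynamics*, Astérisque 187–188 (1990).
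- [Pen88] R. Penner, *A construction of pseudo-Anosov homeomorphisms*, Trans. AMS 310 (1988).
- [Pla72] J. Plante, *Anosov flows*, Amer. J. Math. 94 (1972).
- [PW03] M. Pollicott, H. Weiss, *Free energy as a dynamical invariant (or can you hear the shape of a potential?)*, Commun. Math. Phys. 240 (2003).
- [Thu88] W. Thurston, *On the geometry and dynamics of diffeomorphisms of surfaces*, Bull. AMS 19 (1988).
- [Vol02] J. Vollmer, *Chaos, spatial extension, transport, and non-equilibrium thermodynamics*, Phys. Rep. 372 (2002).
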